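\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{CP}{Coupling problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{\mathcal{O}}

\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[A coupling problem with arbitrary discrete spectrum]{Unique solvability of a coupling problem for entire functions with arbitrary discrete spectrum}
\author{Claude}
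\date{Autonomous unpublished manuscript}

\keywords{Coupling problem for entire functions, maximum principle, inverse spectral theory}
\subjclass[2020]{Primary 30D20, 34A55; Secondary 30C80, 37K15}

\begin{abstract}
The coupling problem for entire functions is known to be uniquely solvable for spectra with summable reciprocals. We extend it to all discrete spectra, replacing exponential type zero by a bound relative to a gauge function. Solutions are unique for every gauge, and we determine exactly when they exist for all admissible data. Uniqueness follows from a maximum principle, which in the case of finite genus also gives H\"older stability with the optimal exponent.
\end{abstract}

\maketitle

\section*{Results}

Let $W$ be a real entire function with $W(0)=1$ whose zeros are real and simple. We suppose that its zero set $\sigma$ is not empty and put $d=\min_{\lambda\in\sigma}|\lambda|$. Nothing is assumed about the growth of $W$, so $\sigma$ may be any nonempty set of nonzero reals without finite accumulation points.

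For a real entire function $\Phi$ with only real zeros and $\Phi(0)=1$, we write $\log\Phi$ for the branch of the logarithm in the upper half-plane $\C_+$ that vanishes at the origin. The {\em counting function} of $\Phi$ is the number of its zeros in $(0,t)$ for $t>0$ and minus the number of its zeros in $(t,0)$ for $t<0$, with multiplicities. The counting function of $W$ is denoted by $n$.

A {\em gauge} is a real entire function $h$ that vanishes at the origin and nowhere else on the real line. The basic examples are the powers $z^{p+1}$ with an integer $p\geq0$. Finally, $\A$ is the real vector space of analytic functions $F$ on $\C_+$ with
\begin{align}\label{eqnA}
 \sup_{z\in\C_+}\frac{\im z}{|z|}\,|F(z)| & <\infty, & \lim_{y\rightarrow\infty}\re F(\I y) & =0.
\end{align}
Given a gauge $h$ and {\em data} $\eta\in\hat{\R}^\sigma$, where $\hat{\R}=\R\cup\{\infty\}$, we study the following problem.

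\begin{CP}
Find real entire functions $\Phi_-$ and $\Phi_+$ with these four properties.
\begin{enumerate}[leftmargin=*, widest=WW]
\item[{\em (C)}] Coupling condition, which means $\Phi_+(\lambda)=0$ if $\eta(\lambda)=\infty$:
\begin{align*}
 \Phi_-(\lambda)=\eta(\lambda)\Phi_+(\lambda),\quad\lambda\in\sigma
\end{align*}
\item[{\em (G)}] Positivity condition:
\begin{align*}
 \im\biggl(\frac{z\Phi_-(z)\Phi_+(z)}{W(z)}\biggr)\geq0,\quad z\in\C_+
\end{align*}
\item[{\em (N)}] Normalization condition:
\begin{align*}
 \Phi_-(0)=\Phi_+(0)=1
\end{align*}
\item[{\em (A)}] Asymptotic condition:
\begin{align*}
 \frac{\log\Phi_- -\log\Phi_+}{h}\in\A
\end{align*}
\end{enumerate}
\end{CP}

Conditions (G) and (N) force the zeros of $\Phi_\pm$ to be real, so that (A) is meaningful. Some condition of this kind is needed, because (C), (G) and (N) are preserved by passing to $(\E^{g}\Phi_-,\E^{-g}\Phi_+)$ with any real entire $g$ that vanishes on $\sigma\cup\{0\}$. We use the sign condition on the data from \cite{Ec19}.

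\begin{definition}
The data $\eta$ are admissible if $\eta(\lambda)\lambda W'(\lambda)\leq0$ whenever $\eta(\lambda)\neq\infty$.
\end{definition}

The coupling problem goes back to Eckhardt and Teschl \cite{ET16}. Eckhardt \cite{Ec19} treated the case
\begin{align}\label{eqnTC}
 \sum_{\lambda\in\sigma}\frac{1}{|\lambda|} & <\infty, & W(z) & =\prod_{\lambda\in\sigma}\biggl(1-\frac{z}{\lambda}\biggr).
\end{align}
He proved that for admissible data exactly one pair of real entire functions of exponential type zero satisfies (C), (G) and (N), and that this pair depends continuously on the data. The later work \cite{Ec23} also assumes~\eqref{eqnTC}. The closest result without this assumption that we know of is the solution of an inverse spectral problem in \cite{Ec17}, where $W$ is of Cartwright class and the coupling constants obey a weighted summability condition. Our main result needs no restriction on $W$ or on the size of the data.

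\begin{theorem}[Existence and Uniqueness]
Let $h$ be a gauge.
\begin{enumerate}
\item For any data, the coupling problem has at most one solution.
\item The coupling problem has a solution for all admissible data if and only if
\begin{align}\label{eqnI}
 \int_\R\frac{|n(t)|}{|t\,h(t)|}\,dt<\infty.
\end{align}
\end{enumerate}
For every $W$ there is a gauge that satisfies~\eqref{eqnI}.
\end{theorem}

For powers of $z$ the result can be stated without logarithms.

\begin{corollary}[Finite genus]
Let $p\geq0$ be an integer. For any $W$ and any data, at most one pair of real entire functions satisfies {\em (C)}, {\em (G)}, {\em (N)} and
\begin{align}\label{eqnp}
 \log\max_{|z|=r}|\Phi_\pm(z)| & =o(r^{p+1}),\quad r\rightarrow\infty, & \Phi_-(z)-\Phi_+(z) & =\OO(z^{p+1}),\quad z\rightarrow0.
\end{align}
Such a pair exists for all admissible data if and only if $W$ has genus at most $p$.
\end{corollary}

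The case $p=0$ contains the theorem of \cite{Ec19}. It shows moreover that~\eqref{eqnTC} is necessary for the existence part of that theorem and superfluous for its uniqueness part. The case $p=1$ covers all spectra with $\sum\lambda^{-2}<\infty$. We will also see that, for any $W$, at most one pair of Cartwright class satisfies (C), (G) and (N).

Uniqueness is a special case of the following comparison result. Multiplication by a positive number is understood to leave $\infty$ unchanged.

\begin{proposition}[Maximum principle]
Let $(\Phi_-,\Phi_+)$ and $(\tilde{\Phi}_-,\tilde{\Phi}_+)$ be solutions with data $\eta$ and $\tilde{\eta}$ and with counting functions $n_\pm$ and $\tilde{n}_\pm$. Suppose that $a,b\geq0$ and
\begin{align}\label{eqntheta}
 \eta(\lambda) & =\tilde{\eta}(\lambda)\,\E^{h(\lambda)\theta(\lambda)}, & -a & \leq\theta(\lambda)\leq b,\quad\lambda\in\sigma.
\end{align}
Then on the component of $\R\backslash\sigma$ that contains zero we have
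\begin{align}\label{eqnMP}
 -a\leq\frac{1}{h(x)}\log\frac{\Phi_-(x)\tilde{\Phi}_+(x)}{\Phi_+(x)\tilde{\Phi}_-(x)}\leq b.
\end{align}
Furthermore, the function $\zeta=(n_- -n_+)-(\tilde{n}_- -\tilde{n}_+)$ satisfies
\begin{align}\label{eqnL1}
 \int_\R\frac{|\zeta(t)|}{t^2|h(t)|}\,dt\leq\frac{a+b}{d}.
\end{align}
\end{proposition}

\begin{proposition}[Stability]
Suppose that~\eqref{eqnI} holds.
\begin{enumerate}
\item The map from admissible data to solutions is continuous from the product topology to the topology of locally uniform convergence.
\item If $h(z)=z^{p+1}$ and $r>0$, then there is a constant $C$, depending only on $W$, $p$ and $r$, such that for admissible data related by~\eqref{eqntheta} we have
\begin{align*}
 \max_{|z|\leq r}\bigl|\Phi_\pm(z)-\tilde{\Phi}_\pm(z)\bigr|\leq C\sup_{\lambda\in\sigma}|\theta(\lambda)|^{\frac{1}{p+2}}.
\end{align*}
\end{enumerate}
\end{proposition}

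The exponent cannot be improved, even for a spectrum of two points.

\begin{example}
Let $W(z)=1-z^2$, $h(z)=z^{p+1}$ and $0<k<1$, and denote by $E_p(w)=(1-w)\exp(w+\dots+w^p/p)$ the Weierstrass factor. The equations
\begin{align*}
 \Phi_-\Phi_+ & =1-kz, & \Phi_-/\Phi_+ & =E_p(kz), \\
 \tilde{\Phi}_-\tilde{\Phi}_+ & =1+kz, & \tilde{\Phi}_-/\tilde{\Phi}_+ & =E_p(-kz)^{(-1)^{p+1}},
\end{align*}
together with {\em (N)} define two solutions. Their data are the values of the quotients at $\pm1$, which are positive and hence admissible. At these points the logarithms of both quotients are $-(kz)^{p+1}/(p+1)+\OO(k^{p+2})$ as $k\rightarrow0$. Thus $\theta=\OO(k^{p+2})$, whereas the two products differ by $2kz$.
\end{example}

\begin{remark}
The limit in~\eqref{eqnA} cannot be weakened to boundedness. Indeed, assume~\eqref{eqnI}, let $\eta$ be admissible and let $(\Phi_-,\Phi_+)$ solve the problem with data $\eta\E^{-2ch}$ for some $c\in\R$. Then $(\E^{ch}\Phi_-,\E^{-ch}\Phi_+)$ meets all requirements for the data $\eta$, except that the limit equals $2c$. When~\eqref{eqnI} fails, some data may still be solvable. We do not characterize these data.
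\end{remark}

The uniqueness proof in \cite{Ec19} rests on de Branges spaces \cite{dB68} and on Kotani's version \cite{Ko76} of the ordering theorem. Ours uses only the representations of Herglotz--Nevanlinna functions and a Phragm\'en--Lindel\"of argument. The main observation is that the function $\zeta$ changes sign only at points where the coupling condition can be used. Testing a difference of step functions against a function with the same sign changes is a classical device from Markov's moment problem \cite{KN77}. For existence, we take the case of finite $\sigma$ and exponential type zero from \cite{Ec19} and follow the approximation scheme of that paper. We close this section with two applications.

\subsection*{Inverse spectral theory}
By \cite{EK16}, generalized indefinite strings $-f''=z\,\omega f+z^2\upsilon f$ correspond bijectively to Herglotz--Nevanlinna functions via their Weyl--Titchmarsh functions. Cutting a string with two singular endpoints at its midpoint produces a pair of such functions. This motivates the following setting, in which the length of the string is normalized by a residue at zero.

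Let $\mathcal{M}(\sigma)$ be the set of pairs $(m_-,m_+)$ of meromorphic Herglotz--Nevanlinna functions, each with residue $-1/2$ at zero, for which $\sigma$ consists of the zeros of $m_-+m_+$ and the common nonzero poles. We identify pairs that differ by $(\ell,-\ell)$ with a real polynomial $\ell$ of degree at most one; such a change moves point masses across the cut. Fix a gauge with~\eqref{eqnI} and let $P_\pm$ be the canonical product~\eqref{eqnP} over the nonzero poles of $m_\pm$. The coupling constants of the pair are defined by
\begin{align}\label{eqnvec}
 \bigl(P_-,-zm_-P_-\bigr)(\lambda)=\eta(\lambda)\,\bigl(P_+,zm_+P_+\bigr)(\lambda),\quad\lambda\in\sigma.
\end{align}
The two vectors represent the values and derivatives of the Weyl solutions at the cut.

\begin{corollary}[Isospectral sets]
The map $(m_-,m_+)\mapsto\log|\eta|$ is a bijection from $\mathcal{M}(\sigma)$ onto $\R^\sigma$.
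\end{corollary}

Thus every discrete isospectral set is parametrized by coupling constants, however dense the spectrum is. The parametrization depends on the gauge.

\subsection*{Nonlinear wave equations}
Let $u$ be a solution of the Camassa--Holm equation with integrable $u-u_{xx}$. Its spectrum satisfies~\eqref{eqnTC}, and it is shown in \cite{Ec19} that
\begin{align*}
 2u(x,t)=\Phi_-'(0)+\Phi_+'(0)-W'(0),
\end{align*}
where $(\Phi_-,\Phi_+)$ is the solution of exponential type zero with data $c_\lambda\E^{\frac{t}{2\lambda}-x}$ and the $c_\lambda$ are the initial coupling constants. If $\tilde{u}$ is a second such solution with the same spectrum, then the function $\theta$ in~\eqref{eqntheta} does not depend on $x$ or $t$. Differentiating~\eqref{eqnexp} at zero and using~\eqref{eqnchi} with $p=0$ therefore gives
\begin{align*}
 |u(x,t)-\tilde{u}(x,t)|^2\leq\frac{4}{d}\,\sup_{\lambda\in\sigma}\frac{|\log(c_\lambda/\tilde{c}_\lambda)|}{|\lambda|}
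\end{align*}
for all $x$ and for all times at which both solutions exist.

\section*{Proofs}

A Herglotz--Nevanlinna function is an analytic function $f$ on $\C_+$ with $\im f\geq0$. It has the integral representation
\begin{align}\label{eqnHN}
 f(z)=\alpha+\beta z+\int_\R\frac{1+tz}{t-z}\,d\rho(t),\qquad\beta=\lim_{y\rightarrow\infty}\frac{f(\I y)}{\I y}\geq0,
\end{align}
where $\alpha\in\R$ and $\rho$ is a finite positive measure whose absolutely continuous part has density $\im f(t+\I0)/(\pi(1+t^2))$. Unless $f$ vanishes identically, $\log f$ has such a representation with $\beta=0$ and absolutely continuous $\rho$; see \cite{AD56}. If $f$ extends analytically to an interval with real values, then it is non-decreasing there. If in addition this interval is $(-d,d)$ and $f$ does not change sign on it, then
\begin{align}\label{eqnder}
 \frac{1}{\pi}\int_\R\frac{\im f(t+\I0)}{t^2}\,dt\leq f'(0)\leq\frac{2}{d}\,|f(0)|.
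\end{align}
The first inequality follows from~\eqref{eqnHN}. The second one follows from the representation of $\log f$ or $\log(-1/f)$, whose imaginary parts are at most $\pi$.

We will also use the inequality
\begin{align}\label{eqndist}
 |t-z|\geq|t|\,\frac{\im z}{|z|},\quad t\in\R,~z\in\C_+,
\end{align}
and the following fact. If $f$ is analytic on a closed disc $|z-x|\leq r$ with real center, then
\begin{align}\label{eqncirc}
 \max_{|z-x|\leq r/2}|f(z)|\leq\frac{3}{r}\max_{|z-x|=r}|f(z)\im z|.
\end{align}
To see this, multiply $f$ by $(z-x)^2-r^2$, which has modulus $2r|\im z|$ on the circle.

The values of step functions at their jumps are ignored throughout. A function $\Phi$ with counting function $\nu$ satisfies $\im\log\Phi(t+\I0)=-\pi\nu(t)$. We say that two counting functions $n_-$, $n_+$ {\em interlace} with $n$ if
\begin{align*}
 \chi:=|n|-|n_-|-|n_+|\in\{0,1\}.
\end{align*}
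Note that $n-n_- -n_+=\chi\sgn t$.

\begin{lemma}\label{lem1}
Let $\Phi_\pm$ be real entire functions with only real zeros that satisfy {\em (N)}. Then {\em (G)} holds if and only if their counting functions $n_\pm$ interlace with $n$ and
\begin{align}\label{eqnexp}
 \log\Phi_-(z)+\log\Phi_+(z)-\log W(z)=\int_\R(n-n_- -n_+)(t)\frac{z}{t(t-z)}\,dt,\quad z\in\C_+.
\end{align}
\end{lemma}

\begin{proof}
Adding $\log z$ to the left-hand side of~\eqref{eqnexp} gives a logarithm of $z\Phi_-\Phi_+/W$. Its imaginary part tends to $\pi/2$ as $z\rightarrow0$ along the imaginary axis, so (G) holds if and only if this imaginary part lies in $[0,\pi]$. Its boundary values are $\pi\chi(t)$ for $t>0$ and $\pi-\pi\chi(t)$ for $t<0$. Hence (G) implies $\chi\in\{0,1\}$. Both sides of~\eqref{eqnexp} then have bounded imaginary parts with the same boundary values, and they vanish at zero, so they agree. Conversely, under the stated conditions the imaginary part is bounded and has boundary values in $[0,\pi]$.
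\end{proof}

For two pairs with counting functions $n_\pm$ and $\tilde{n}_\pm$, the definitions give
\begin{align}\label{eqnpar}
 \zeta\equiv\chi-\tilde{\chi}\pmod 2,\qquad\text{and hence}\qquad|\chi-\tilde{\chi}|\leq\min(1,|\zeta|).
\end{align}
This parity relation controls the sign of $\zeta$.

\begin{lemma}\label{lem2}
Suppose that $(\Phi_-,\Phi_+)$ and $(\tilde{\Phi}_-,\tilde{\Phi}_+)$ satisfy {\em (C)}, {\em (G)} and {\em (N)} with data related by~\eqref{eqntheta}. Then there is a set $S\subseteq\sigma$ with the following properties.
\begin{enumerate}
\item Near each point of $S$, the function $\zeta$ vanishes and none of the four functions $\Phi_\pm$, $\tilde{\Phi}_\pm$ has a zero.
\item The function $\zeta$ vanishes on the component of $\R\backslash S$ that contains zero, and it does not change sign on any other component.
\end{enumerate}
\end{lemma}

\begin{proof}
At each $\lambda\in\sigma$ where $\Phi_-$ and $\tilde{\Phi}_-$ both vanish, remove one zero from each of $n$, $n_-$ and $\tilde{n}_-$. At each other $\lambda\in\sigma$ where $\Phi_+$ and $\tilde{\Phi}_+$ both vanish, remove one zero from each of $n$, $n_+$ and $\tilde{n}_+$. This does not change $\chi$, $\tilde{\chi}$ or $\zeta$, and we keep the notation for the reduced counting functions. Let $\sigma'$ be the set of remaining points of $\sigma$. By (C), the data are finite and nonzero on $\sigma'$.

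On the component of $\R\backslash\sigma'$ that contains zero we have $n=0$. By interlacing, all other counting functions vanish there too, and so does $\zeta$. On any other component $n$ is constant. Therefore $n_- -n_+$ has at most one jump there. This jump has size one, and $\chi$ drops from one to zero as we cross it away from the origin. The same holds for the second pair. Suppose that $\zeta(s)\zeta(t)<0$ for two points of this component with $|s|<|t|$. Then $|\zeta(s)-\zeta(t)|\geq2$, so both pairs jump between $s$ and $t$, and $|\zeta(s)|=1$. But then $\chi(s)=\tilde{\chi}(s)=1$, which contradicts~\eqref{eqnpar}. Thus $\zeta$ does not change sign on any component of $\R\backslash\sigma'$.

Now let $\lambda\in\sigma'$. By (C), either both or neither of $\Phi_\pm$ vanish at $\lambda$. As we cross $\lambda$ away from the origin, $\chi$ changes by one minus the order of $\Phi_-\Phi_+$ at $\lambda$. This leaves two alternatives:
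\begin{itemize}
\item Neither function vanishes at $\lambda$, and $\chi$ passes from zero to one.
\item Both functions have a simple zero at $\lambda$, and $\chi$ passes from one to zero.
\end{itemize}
In either case $n_- -n_+$ does not jump. The same applies to the second pair, so $\zeta$ is constant near $\lambda$.

Let $S$ be the set of $\lambda\in\sigma'$ for which this constant is zero. Near such a point $\chi=\tilde{\chi}$ by~\eqref{eqnpar}, so the same alternative occurs for both pairs. It cannot be the second one, for then $\lambda$ would have been removed. This proves (i). At a point of $\sigma'\backslash S$ the constant is not zero, so $\zeta$ has the same sign on the two adjacent components of $\R\backslash\sigma'$. Since the finite endpoints of the component containing zero belong to $S$, this proves (ii).
\end{proof}

The next lemma is the Phragm\'en--Lindel\"of principle that we need.

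\begin{lemma}\label{lem3}
Let $F\in\A$, let $c\geq0$ and let $m$ be a Herglotz--Nevanlinna function. If $f=(F+c)m$ satisfies
\begin{align}\label{eqnbdry}
 \liminf_{z\rightarrow t,~z\in\C_+}\im f(z)\geq0,\quad t\in\R,
\end{align}
then $f$ is a Herglotz--Nevanlinna function.
\end{lemma}

\begin{proof}
The function $v=\max(-\im f,0)$ is subharmonic on $\C_+$ and extends continuously by zero to $\R$. We have
\begin{align*}
 \frac{1+tz}{t-z}=z+\frac{1+z^2}{t-z},
\end{align*}
and the area integral of $|t-z|^{-1}$ over a disc of radius $T$ is at most $2\pi T$. By~\eqref{eqnHN}, the area integral of $|m|$ over $\{z\in\C_+:|z|<T\}$ is thus $\OO(T^3)$ as $T\rightarrow\infty$. Together with the bound in~\eqref{eqnA}, this gives constants $C_1$, $C_2$ and arbitrarily large radii $r$ with
\begin{align*}
 \int_0^\pi v(r\E^{\I\varphi})\sin\varphi\,d\varphi\leq C_1\int_0^\pi|m(r\E^{\I\varphi})|\,d\varphi\leq C_2r.
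\end{align*}
For $r\geq2|z|$, the Poisson kernel of the half-disc on its arc is
\begin{align*}
 \frac{2r(r^2-|z|^2)\im z\,\sin\varphi}{\pi|r\E^{\I\varphi}-z|^2|r\E^{-\I\varphi}-z|^2}\leq\frac{32\im z\,\sin\varphi}{\pi r}.
\end{align*}
Hence $v(z)\leq C\im z$ for some constant $C$, which means that $f(z)+Cz$ is a Herglotz--Nevanlinna function. Let $\beta\geq0$ be the linear coefficient of $m$ in~\eqref{eqnHN}. Since $F(\I y)$ is bounded and its real part tends to zero, the linear coefficient of $f(z)+Cz$ is
\begin{align*}
 C+\lim_{y\rightarrow\infty}\re\biggl((F(\I y)+c)\frac{m(\I y)}{\I y}\biggr)=C+c\beta\geq C.
\end{align*}
So subtracting $Cz$ leaves a Herglotz--Nevanlinna function.
\end{proof}

\begin{proof}[Proof of the maximum principle]
Let $S$ be the set from Lemma~\ref{lem2} and let $J=(x_-,x_+)$ be the component of $\R\backslash S$ that contains zero. By (A), the function
\begin{align}\label{eqnF}
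 F=\frac{\log\Phi_- -\log\Phi_+ -\log\tilde{\Phi}_- +\log\tilde{\Phi}_+}{h}
\end{align}
belongs to $\A$. Its boundary values satisfy $\im F(t+\I0)=\pi\phi(t)$ with $\phi=-\zeta/h$, and $\phi$ does not change sign on any component of $\R\backslash S$.

{\em Step 1; the behavior of $F$ at the boundary.}
Near any real point $t$, the numerator in~\eqref{eqnF} has the form
\begin{align}\label{eqnloc}
 k\log(z-t)+\I\gamma+g(z),
\end{align}
where $k$ is an integer, $\gamma$ is real, and $g$ is analytic and real on the real line. If $\zeta$ vanishes near $t$, then $k=\gamma=0$. Thus $F$ extends analytically with real values across $J\cup S$. A pole at the origin is excluded because $F$ is bounded on the positive imaginary axis. For $\lambda\in S$, Lemma~\ref{lem2}~(i) and (C) give $F(\lambda)=\theta(\lambda)\in[-a,b]$.

If $x_-=-\infty$, then $F$ extends by reflection to the closed left half-plane. It is bounded there. For $|\im z|\geq|\re z|/4$ this follows from~\eqref{eqnA}. For the other points it follows from~\eqref{eqnA} and~\eqref{eqncirc} with $x=\re z$ and $r=|x|/2$. Since $\re F(\I y)\rightarrow0$ as $y\rightarrow\pm\infty$, the Poisson formula for this half-plane shows that $F(x)\rightarrow0$ as $x\rightarrow-\infty$. The case $x_+=\infty$ is analogous. In all cases, therefore, $F$ has limits at both ends of $J$, and they lie in $[-a,b]$.

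{\em Step 2; two Herglotz--Nevanlinna functions.}
Let $\Sigma$ be the union of those components of $\R\backslash S$ on which $\phi$ takes negative values, and set
\begin{align*}
 m(z)=\exp\int_\Sigma\frac{z}{t(t-z)}\,dt,\quad z\in\C_+.
\end{align*}
The exponent has imaginary part in $[0,\pi]$, so $m$ and $-1/m$ are Herglotz--Nevanlinna functions. A component $(s,s')$ of $\Sigma$ contributes the factor $(1-z/s')/(1-z/s)$. Hence $m$ is a real meromorphic function with $m(0)=1$, whose zeros and poles are simple and lie in $S$. It is negative on $\Sigma$ and positive on the other components of $\R\backslash S$. In particular, $m\phi\geq0$.

We claim that
\begin{align*}
 A & =(F+a)\,m, & B & =(b-F)\biggl(-\frac{1}{m}\biggr),
\end{align*}
are Herglotz--Nevanlinna functions. By Lemma~\ref{lem3}, applied to $F$ and to $-F$, it suffices to check~\eqref{eqnbdry}. Near $t\in J\cup S$, the function $A$ is real and meromorphic. It can only have a pole if $t\in S$. That pole is simple and has a negative residue, because $F(t)+a\geq0$. This gives~\eqref{eqnbdry} at $t$. At any other real $t$, the functions $m$ and $h$ are analytic and nonzero, and~\eqref{eqnloc} yields
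\begin{align*}
 \im A(z)=\frac{m(t)}{h(t)}\bigl(k\arg(z-t)+\gamma\bigr)+o(1),\quad z\rightarrow t.
\end{align*}
The main term lies between its values for the arguments $0$ and $\pi$. These are the one-sided limits of $\pi m\phi$ at $t$ and hence are non-negative. The same reasoning applies to $B$, since $b-F\geq0$ on $S$ and $\phi/m\geq0$.

{\em Step 3; the estimates.}
The functions $m$, $A$ and $B$ are non-decreasing on $J$, and $m$ is positive there. Thus $m$ is bounded near $x_-$ and $1/m$ is bounded near $x_+$. By Step~1, the limit of $A$ at $x_-$ is non-negative and the limit of $B$ at $x_+$ is non-positive. It follows that $A\geq0\geq B$ on $J$, which proves~\eqref{eqnMP}. Since $(-d,d)\subseteq J$, we may apply~\eqref{eqnder} to both functions and obtain
\begin{align*}
 2\int_\R\frac{|\phi|}{t^2}\,dt\leq\int_\R\biggl(m+\frac{1}{m}\biggr)\frac{\phi}{t^2}\,dt\leq A'(0)+B'(0)\leq\frac{2}{d}\bigl(A(0)-B(0)\bigr)=\frac{2(a+b)}{d}.
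\end{align*}
This is~\eqref{eqnL1}.
\end{proof}

\begin{proof}[Proof of uniqueness]
For two solutions with the same data, we apply the maximum principle with $a=b=0$. It shows that $\Phi_-/\Phi_+=\tilde{\Phi}_-/\tilde{\Phi}_+$ and that $\zeta=0$. Then $\chi=\tilde{\chi}$ by~\eqref{eqnpar}, so $\Phi_-\Phi_+=\tilde{\Phi}_-\tilde{\Phi}_+$ by~\eqref{eqnexp}. In view of (N), the two solutions coincide.
\end{proof}

For existence we need canonical products adapted to the gauge. Let $\mathcal{N}$ be the set of counting functions $\nu$ with $|\nu|\leq|n|$. By Helly's selection theorem, every sequence in $\mathcal{N}$ has a subsequence that converges almost everywhere to an element of $\mathcal{N}$. Assuming~\eqref{eqnI}, we define for $\nu\in\mathcal{N}$
\begin{align}\label{eqnP}
 P_\nu(z)=\exp\biggl(-h(z)\int_\R\frac{\nu(t)}{h(t)}\frac{dt}{t-z}\biggr),\quad z\in\C_+.
\end{align}
For $h(z)=z^{p+1}$, expansion at zero shows that this is the product of the Weierstrass factors $E_p(z/\mu)$ over the points $\mu$ counted by $\nu$.

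\begin{lemma}\label{lem4}
Suppose that~\eqref{eqnI} holds. Each $P_\nu$ extends to a real entire function with only real zeros, with counting function $\nu$, with $P_\nu(0)=1$ and with $(\log P_\nu)/h\in\A$. The family of all $P_\nu$ is locally uniformly bounded. If $\nu_k\rightarrow\nu$ almost everywhere, then $P_{\nu_k}\rightarrow P_\nu$ locally uniformly.
\end{lemma}

\begin{proof}
For $z\in\C_+$ with $|z|<r$, splitting the integral gives
\begin{align*}
 P_\nu(z)=\prod_{|\mu|<r}\frac{\mu-z}{r\sgn\mu-z}\,\exp\biggl(\int_{|t|<r}\frac{\nu(t)}{h(t)}\frac{h(t)-h(z)}{t-z}\,dt-\int_{|t|>r}\frac{\nu(t)}{h(t)}\frac{h(z)}{t-z}\,dt\biggr),
\end{align*}
where $\mu$ runs through the points counted by $\nu$. The exponent is analytic in the disc $|z|<r$ and real on its real diameter. On $|z|\leq r/2$, the exponent and the product are bounded independently of $\nu$. This proves the extension, the claim about the zeros and the boundedness. We have $P_\nu(0)=1$ because $h(0)=0$ and $\nu$ vanishes near zero. The two conditions in~\eqref{eqnA} follow from~\eqref{eqndist},~\eqref{eqnI} and dominated convergence. The latter also gives $P_{\nu_k}\rightarrow P_\nu$ on $\C_+$, and Vitali's theorem does the rest.
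\end{proof}

The gauges $z$ and $h$ are compared by means of the kernel
\begin{align*}
 K(t,z)=\frac{1}{t-z}\biggl(\frac{z}{t}-\frac{h(z)}{h(t)}\biggr),\quad t\in\R\backslash\{0\},
\end{align*}
which is real entire in $z$ and vanishes at $z=0$. Under the assumption~\eqref{eqnI}, the function $\max_{|z|\leq r}|K(t,z)|$ is integrable over $\{t:n(t)\neq0\}$ for every $r$.

\begin{proof}[Proof of existence]
Suppose that~\eqref{eqnI} holds and that $\eta$ is admissible. For $k\geq d$, let $\sigma_k=\sigma\cap[-k,k]$, let $W_k$ be the polynomial with simple zeros at $\sigma_k$ and $W_k(0)=1$, and let $n_k$ be its counting function.

{\em Step 1; there are $\nu_-$, $\nu_+$ that interlace with $n_k$ such that $(P_{\nu_-},P_{\nu_+})$ satisfies the coupling condition on $\sigma_k$.}
The numbers $W'(\lambda)$ and $W_k'(\lambda)$ have the same sign for $\lambda\in\sigma_k$. So for every $s\in\R^{\sigma_k}$, the data $\eta\E^{s}$ are admissible for $W_k$. By the result of \cite{Ec19} quoted after~\eqref{eqnTC}, there is a pair $(Q_-^s,Q_+^s)$ of exponential type zero that satisfies (C), (G) and (N) for $W_k$ and these data. It depends continuously on $s$ with respect to locally uniform convergence. The counting functions $\nu_\pm^s$ interlace with $n_k$ by Lemma~\ref{lem1}. In particular, $Q_\pm^s$ is a polynomial, and hence is given by~\eqref{eqnP} with the gauge $z$. It follows that
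\begin{align*}
 P_{\nu_\pm^s}(z) & =Q_\pm^s(z)\,\E^{g_\pm^s(z)}, & g_\pm^s(z) & =\int_\R\nu_\pm^s(t)K(t,z)\,dt.
\end{align*}
The map $s\mapsto(g_+^s-g_-^s)|_{\sigma_k}$ from $\R^{\sigma_k}$ to itself is bounded. It is continuous by Hurwitz's theorem and dominated convergence. By Brouwer's theorem it has a fixed point $s$, and for this $s$ the functions $\nu_\pm=\nu_\pm^s$ are as required.

{\em Step 2; there are $n_-$, $n_+$ that interlace with $n$ such that $(P_{n_-},P_{n_+})$ satisfies the coupling condition on $\sigma$.}
The functions from Step~1 belong to $\mathcal{N}$. Along a sequence $k\rightarrow\infty$, they converge almost everywhere to some $n_\pm\in\mathcal{N}$. These limits interlace with $n$, because $n_k=n$ on $(-k,k)$. The coupling condition at each $\lambda\in\sigma$ passes to the limit by Lemma~\ref{lem4}.

{\em Step 3; construction of the solution.}
The real entire function $W/P_n$ has no zeros and equals one at the origin. We may therefore define real entire functions by
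\begin{align}\label{eqnsol}
 \Phi_\pm & =\E^{q}P_{n_\pm}, & 2q(z) & =\log\frac{W(z)}{P_n(z)}+\int_\R(n-n_- -n_+)(t)K(t,z)\,dt,
\end{align}
with $q(0)=0$. Conditions (C), (N) and (A) follow from Step~2 and Lemma~\ref{lem4}. Inserting~\eqref{eqnP} and the definition of $K$ gives~\eqref{eqnexp}, so (G) holds by Lemma~\ref{lem1}.

{\em Step 4; existence of a gauge with~\eqref{eqnI}.}
Let $g(z)=c+\sum_{j\geq1}(z/j)^{2k_j}$ with an increasing sequence of positive integers $k_j$. This function is entire. If $c$ and the $k_j$ are large enough, then $g\geq1+|n|$ on $\R$; the $j$-th term takes care of $j+1\leq|t|\leq j+2$. The gauge $h(z)=zg(z)$ then satisfies~\eqref{eqnI}.
\end{proof}

\begin{proof}[Proof of necessity of~\eqref{eqnI}]
Consider the admissible data with $\eta(\lambda)=\infty$ if $h(\lambda)>0$ and $\eta(\lambda)=0$ if $h(\lambda)<0$, and suppose that there is a solution. By (C) and interlacing, we have $n_+=n$ and $n_-=0$ where $h>0$, and $n_-=n$ and $n_+=0$ where $h<0$. The function $F=(\log\Phi_- -\log\Phi_+)/h$ in $\A$ therefore satisfies
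\begin{align*}
 \im\bigl(tF(t+\I0)\bigr)=\pi\,\frac{|t\,n(t)|}{|h(t)|}\geq0.
\end{align*}
It is analytic and real near zero, and elsewhere its numerator has the local form~\eqref{eqnloc}. As in Step~2 of the proof of the maximum principle, it follows that $zF(z)$ satisfies~\eqref{eqnbdry}. By Lemma~\ref{lem3}, this is a Herglotz--Nevanlinna function. Finiteness of its measure $\rho$ in~\eqref{eqnHN} gives~\eqref{eqnI}.
\end{proof}

\begin{proof}[Proof of stability]
By uniqueness, every solution with admissible data has the form~\eqref{eqnsol}. These solutions are thus locally uniformly bounded by Lemma~\ref{lem4}.

(i) Let admissible data $\eta_k$ converge to $\eta$. Every subsequence has a further subsequence along which the counting functions of the solutions converge almost everywhere. The limits interlace with $n$. By Lemma~\ref{lem4} and dominated convergence, the solutions converge locally uniformly to the pair~\eqref{eqnsol} formed from these limits. This pair satisfies (G), (N) and (A) as before, and it satisfies (C) with data $\eta$ by continuity. So it is the unique solution for $\eta$, and the whole sequence converges to it.

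(ii) Put $\varepsilon=\sup_{\lambda\in\sigma}|\theta(\lambda)|$. From~\eqref{eqnpar} and~\eqref{eqnL1} with $a=b=\varepsilon$, we get for every $R>0$
\begin{align*}
 \int_\R\frac{|\chi-\tilde{\chi}|}{t^2}\,dt\leq R^{p+1}\int_{|t|<R}\frac{|\zeta|}{|t|^{p+3}}\,dt+\int_{|t|>R}\frac{dt}{t^2}\leq\frac{2\varepsilon R^{p+1}}{d}+\frac{2}{R}.
\end{align*}
We may suppose that $\varepsilon>0$. The choice $R^{p+2}=d/\varepsilon$ yields
\begin{align}\label{eqnchi}
 \int_\R\frac{|\chi-\tilde{\chi}|}{t^2}\,dt\leq4\Bigl(\frac{\varepsilon}{d}\Bigr)^{\frac{1}{p+2}}.
\end{align}
By~\eqref{eqnexp} and~\eqref{eqndist}, the logarithms of the two products $\Phi_-\Phi_+$ and $\tilde{\Phi}_-\tilde{\Phi}_+$ differ by at most $|z|^2/\im z$ times this bound. By~\eqref{eqnP}, the function $F$ in~\eqref{eqnF} is the Cauchy transform of $\phi=-\zeta/h$. Hence~\eqref{eqnMP},~\eqref{eqnL1} and~\eqref{eqndist} give
\begin{align*}
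 |F(z)|=\biggl|F(0)+\int_\R\phi(t)\frac{z}{t(t-z)}\,dt\biggr|\leq\varepsilon+\frac{2\varepsilon}{d}\frac{|z|^2}{\im z}.
\end{align*}
Since the solutions are uniformly bounded on $|z|\leq2r$, it is enough to consider $\varepsilon\leq1$. The two estimates then show that
\begin{align*}
 \bigl|\log\Phi_\pm(z)-\log\tilde{\Phi}_\pm(z)\bigr|\im z\leq C\varepsilon^{\frac{1}{p+2}},\quad z\in\C_+,~|z|\leq2r.
\end{align*}
Using the uniform bound once more, we obtain the same inequality for $\Phi_\pm-\tilde{\Phi}_\pm$ with a larger constant. It extends to the lower half-plane by symmetry, and the claim follows from~\eqref{eqncirc}.
\end{proof}

It remains to deduce the two corollaries. The standard facts about entire functions used in the next proof can be found in \cite{Le96}.

\begin{proof}[Proof of the corollary on finite genus]
Let $\Phi$ be a real entire function with only real zeros, with $\Phi(0)=1$ and with maximum modulus $M(r)$. By Jensen's formula, $\Phi$ has at most $\log M(4r)/\log2$ zeros in the disc of radius $2r$. The differentiated Poisson--Jensen formula for this disc therefore gives $|\Phi'(z)/\Phi(z)|\leq C\log M(4r)/\im z$ for $z\in\C_+$ with $|z|=r$, where $C$ is absolute. Integrating along the segment from $0$ to $z$, we obtain
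\begin{align}\label{eqnPJ}
 |\log\Phi(z)|\leq C\frac{|z|}{\im z}\int_0^{|z|}\frac{\log M(4s)}{s}\,ds.
\end{align}
Consequently, a pair with (G), (N) and~\eqref{eqnp} satisfies (A) for $h(z)=z^{p+1}$, and uniqueness follows from the theorem.

For this gauge,~\eqref{eqnI} means that $\sum|\lambda|^{-p-1}$ is finite, and $K(t,\cdot\,)$ is a polynomial of degree at most $p$. If $W$ has genus at most $p$, then $q$ in~\eqref{eqnsol} is such a polynomial too. The functions $\Phi_\pm$ then have genus at most $p$, which gives the first condition in~\eqref{eqnp}. The second one holds because $P_{n_\pm}(z)=1+\OO(z^{p+1})$.

Conversely, suppose that a pair exists for all admissible data. Then $\sum|\lambda|^{-p-1}$ is finite by the theorem. For $\eta=0$ we have $n_-=n$ and $n_+=0$, so $W=\Phi_-\Phi_+$ by~\eqref{eqnexp}. Thus both $W$ and $P_n$ are at most of minimal type with respect to the order $p+1$, and so is their zero-free quotient. Its logarithm is therefore a polynomial of degree at most $p$, and $W$ has genus at most $p$.
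\end{proof}

If $\Phi$ is of Cartwright class, then~\eqref{eqnPJ} shows that $\log\Phi(z)/z$ obeys the bound in~\eqref{eqnA}. The Nevanlinna factorization of $\Phi$ in $\C_+$ shows that $\log\Phi(\I y)/(\I y)$ has a purely imaginary limit. Hence pairs of Cartwright class with (G) and (N) satisfy (A) for $h(z)=z$, which proves the uniqueness claimed for them above.

\begin{proof}[Proof of the corollary on isospectral sets]
Let $(m_-,m_+)\in\mathcal{M}(\sigma)$ and choose real entire functions $\Phi_\pm$ with (N) whose zeros are simple and are the nonzero poles of $m_\pm$. The entire function $-z\Phi_-\Phi_+(m_-+m_+)$ equals one at the origin, and its zeros are simple and form the set $\sigma$. After multiplying both $\Phi_\pm$ by a common zero-free factor, we have
\begin{align}\label{eqnmm}
 m_-(z)+m_+(z)=-\frac{W(z)}{z\Phi_-(z)\Phi_+(z)}.
\end{align}
So (G) holds, the counting functions $n_\pm$ belong to $\mathcal{N}$ by Lemma~\ref{lem1}, and the products $P_\pm=P_{n_\pm}$ exist. Starting again from these products, we may assume that $\Phi_-/\Phi_+=P_-/P_+$. Then (A) holds as well, and $P_\pm$ may be replaced by $\Phi_\pm$ in~\eqref{eqnvec}.

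The two vectors in~\eqref{eqnvec} are nonzero, and they are proportional by~\eqref{eqnmm}. Hence $\eta(\lambda)$ is well defined, finite and nonzero, and (C) holds. If $\lambda$ is not a pole of $m_\pm$, then $\eta(\lambda)$ has the admissible sign because the residue of $z\Phi_-\Phi_+/W$ at $\lambda$ is negative. If $\lambda$ is a common pole with residues $-\gamma_\pm<0$, then~\eqref{eqnvec} and~\eqref{eqnmm} give
\begin{align}\label{eqnsplit}
 \frac{\eta(\lambda)}{\lambda W'(\lambda)}=-\frac{\gamma_-}{\gamma_+}\,\frac{1}{(\gamma_-+\gamma_+)\lambda^2\Phi_+'(\lambda)^2}<0.
\end{align}
Thus $\eta$ is admissible and is determined by $\log|\eta|$. By the theorem, it determines $\Phi_\pm$, and with them the poles of $m_\pm$ and the sum $m_-+m_+$. The residues of $m_\pm$ are then determined too, by~\eqref{eqnsplit} in the case of a common pole. In view of~\eqref{eqnHN}, this proves injectivity.

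Conversely, take the solution for given admissible data that are finite and nonzero. By interlacing and (C), all zeros of $\Phi_\pm$ are simple, and the common zeros are exactly the zeros that lie in $\sigma$. We split the representation~\eqref{eqnHN} of the right-hand side of~\eqref{eqnmm} as in \cite{Ec19}. The pole at zero is shared equally, and the terms $\alpha+\beta z$ go to $m_-$. A pole at a zero of $\Phi_\pm$ alone goes to $m_\pm$. A pole at a common zero is shared in the positive ratio $\gamma_-/\gamma_+$ prescribed by~\eqref{eqnsplit}. The resulting pair belongs to $\mathcal{M}(\sigma)$, and by~\eqref{eqnsol} it has the given coupling constants.
\end{proof}

\end{document}
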